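# A short proof of the Calderón–Zygmund theorem for Laguerre expansions of convolution type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nowak and Szarek proved that five families of operators attached to Laguerre expansions of convolution type are Calderón–Zygmund operators for every type $\alpha\in(-1,\infty)^d$. We give a short, self-contained proof of their theorem. We bound the undifferentiated heat kernel on a complex polydisc, and all kernel estimates then follow from Cauchy's inequalities. The $L^2$ bounds for Riesz transforms and square functions of all orders follow from one integration by parts. The argument makes no distinction between $\alpha_i\ge-1/2$ and $\alpha_i<-1/2$.

## 1. Introduction

### 1.1. The theorem

Fix $d\ge1$ and $\alpha\in(-1,\infty)^d$, and let $\mathbb N=\{0,1,2,\dots\}$. Equip $X=(0,\infty)^d$ with the Euclidean distance and the measure $d\mu=\prod_i x_i^{2\alpha_i+1}\,dx$. Write $B(x,r)$ for balls in $X$, and $L^2=L^2(X,\mu)$.

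Let $\ell_k$, $k\in\mathbb N^d$, be the $L^2$-normalization of $e^{-|x|^2/2}\prod_iL_{k_i}^{\alpha_i}(x_i^2)$, where $L_j^a$ are the Laguerre polynomials. The $\ell_k$ form an orthonormal basis of $L^2$. Put
$$
\hat f_k=\langle f,\ell_k\rangle,\qquad \lambda_0=\sum_i(2\alpha_i+2)>0,\qquad \lambda_k=4|k|+\lambda_0,\qquad \delta^n=\prod_i(\partial_{x_i}+x_i)^{n_i}.
$$
The Laguerre heat semigroup is defined by $T_t\ell_k=e^{-t\lambda_k}\ell_k$. By the classical Hille–Hardy formula, $T_tf(x)=\int G_t(x,y)f(y)\,d\mu(y)$, where
$$
G_t(x,y)=\prod_{i=1}^d(\sinh2t)^{-\alpha_i-1}\exp\Big(-\tfrac12\coth(2t)\,(x_i^2+y_i^2)\Big)\,E_{\alpha_i}\Big(\frac{x_iy_i}{\sinh2t}\Big).\tag{1}
$$
Here $E_a(z)=z^{-a}I_a(z)$, with $I_a$ the modified Bessel function. The function $E_a$ is even and entire.

A linear operator $S$ is a *Calderón–Zygmund operator* associated with a Banach space $\mathbb B$ if the following three conditions hold.

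**(A)** $S$ is bounded from $L^2$ to the Bochner space $L^2_{\mathbb B}(X,\mu)$.

**(B)** There is a $\mathbb B$-valued kernel $K(x,y)$, $x\ne y$, such that for every bounded, compactly supported $f$,
$$
Sf(x)=\int K(x,y)f(y)\,d\mu(y)\qquad\text{for a.e. }x\notin\operatorname{supp}f.
$$

**(C)** The kernel satisfies the *standard estimates*. With $\rho=|x-y|$, these are
$$
\begin{aligned}
\|K(x,y)\|_{\mathbb B}&\lesssim\frac1{\mu(B(x,\rho))},\\
\|K(x,y)-K(x',y)\|_{\mathbb B}&\lesssim\frac{|x-x'|}{\rho\,\mu(B(x,\rho))}&&\text{if }|x-x'|<\rho/2,\\
\|K(x,y)-K(x,y')\|_{\mathbb B}&\lesssim\frac{|y-y'|}{\rho\,\mu(B(x,\rho))}&&\text{if }|y-y'|<\rho/2.
\end{aligned}
$$

Let $C_0$ be the space of continuous functions on $(0,\infty)$ that have a finite limit at $0$ and vanish at $\infty$, with the supremum norm.

**Theorem** (Nowak–Szarek [9, Theorems 3.1 and 4.1]). *For every $\alpha\in(-1,\infty)^d$, the following are Calderón–Zygmund operators.*

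1. *The heat maximal operator, viewed as $f\mapsto\{T_tf\}_{t>0}$, with $\mathbb B=C_0$.*
2. *The mixed square functions, viewed as $f\mapsto\{\partial_t^m\delta^nT_tf\}_{t>0}$, with $\mathbb B=L^2(t^{|n|+2m-1}dt)$. Here $m\in\mathbb N$, $n\in\mathbb N^d$ and $m+|n|>0$.*
3. *The Riesz transforms $f\mapsto\sum_k\lambda_k^{-|n|/2}\hat f_k\,\delta^n\ell_k$, where $|n|>0$.*
4. *The multipliers $f\mapsto\sum_k\mathfrak m(\lambda_k)\hat f_k\ell_k$ with $\mathfrak m(\lambda)=\lambda\int_0^\infty e^{-t\lambda}\psi(t)\,dt$, where $\psi\in L^\infty(0,\infty)$.*
5. *The multipliers with $\mathfrak m(\lambda)=\int e^{-t\lambda}\,d\nu(t)$, where $\nu$ is a signed or complex Borel measure on $(0,\infty)$ and $\int e^{-t\lambda_0}\,d|\nu|(t)<\infty$.*

*In cases 3–5, $\mathbb B=\mathbb C$.*

The theorem is the source of the weighted $L^p$ and weak type $(1,1)$ bounds for these operators; see [9, Corollary 4.2].

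### 1.2. Previous work

For $\alpha\in[-1/2,\infty)^d$, cases 1 and 3 are due to Nowak and Stempak [7]. In the same range, Szarek treated first-order square functions [10] and the multipliers [11]. Their method, which has its roots in work of Sasso, rests on Schläfli's integral for $I_a$. That integral requires $a\ge-1/2$.

Nowak and Szarek [9] reach the full range by using a Bessel recurrence to split $G_t$ into $2^d$ Schläfli integrals. They compute all mixed derivatives of the integrands with Faà di Bruno's formula, and compare the resulting integrals over $[-1,1]^d$ with volumes of balls. This takes eleven preparatory lemmas, followed by an argument for each of the five kernels. For (A) and (B) they refer to earlier papers, including a decomposition of $\delta^n\ell_k$ from [7, Proposition 3.5]. The same technique underlies the later extensions [4, 8].

More recent papers work with Gaussian bounds for derivatives of heat kernels. Bui [1] and Bui and Duong [2] treat Riesz transforms for the different system of Laguerre functions of Hermite type. Bui, Duong and Ky [3, Theorem 4.6] treat first-order Riesz transforms of convolution type. I know of no earlier proof of the whole theorem other than by the method of [9].

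### 1.3. What is new

The contribution of this paper is the proof, which has two new steps.

* **A polydisc bound (Lemma 2).** With $r=\sqrt{\tanh t}$, the Gaussian bound for $G_t(x,y)$ survives complex perturbations of size $r^2/2$ in $t$ and of size $r$ in $x$ and $y$. This bounds all derivatives of $G_t$ without computing any of them. Schläfli's integral, the $2^d$-term splitting and Faà di Bruno's formula are not needed.
* **A direct $L^2$ argument (Lemma 4).** An elementary Hardy inequality replaces the decomposition of $\delta^n\ell_k$.

No result from the papers above is used. Apart from textbook analysis, the inputs are formula (1), Bessel's differential equation, the Hardy–Littlewood maximal theorem for doubling measures, and the identities [12, §5.1]
$$
\int_0^\infty L_j^aL_k^a\,u^ae^{-u}\,du=\frac{\Gamma(k+a+1)}{k!}\,\mathbf 1_{j=k},\qquad (L_k^a)'=-L_{k-1}^{a+1}.\tag{2}
$$

Several ideas are borrowed. Estimating time derivatives of heat kernels through complex time is classical; for complex-time bounds see [5], and [6] in the Bessel case. Here the space variables are made complex as well. The symmetric form of the exponent in Lemma 2 is the one used in [7, 9]. The passage from Gaussian bounds to standard estimates follows a familiar pattern. The volume formula (3) and Lemma 1 are known, and are reproved for completeness.

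The constants $c,C>0$, and those implicit in $\lesssim$ and $\simeq$, may change from line to line. They depend only on $d$, $\alpha$, the orders of differentiation, $\psi$ and $\nu$.

## 2. Gaussian bounds

### 2.1. Two elementary facts

The first fact is the volume formula
$$
\mu(B(x,r))\simeq V(x,r):=\prod_{i=1}^d r\,(x_i+r)^{2\alpha_i+1}.\tag{3}
$$
For the lower bound, $B(x,r)$ contains the cube $\prod_i(x_i+\frac r{2d},x_i+\frac rd)$, on which $y_i\simeq x_i+r$. For the upper bound, $B(x,r)$ lies in the product of the intervals $(x_i-r,x_i+r)\cap(0,\infty)$. If $x_i\ge2r$, then $y_i\simeq x_i+r$ on the $i$th interval. Otherwise that interval lies in $(0,3r)$, which has measure $\simeq r^{2\alpha_i+2}\simeq r(x_i+r)^{2\alpha_i+1}$.

The $i$th term of
$$
r\,\partial_r\log V=\sum_i\Big(1+(2\alpha_i+1)\frac r{x_i+r}\Big)
$$
lies between $1$ and $2\alpha_i+2$. Hence the sum lies between two constants $0<\kappa\le\kappa'$. So $V$ increases with $r$, and
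$$
V(x,sr)\le\max(s^\kappa,s^{\kappa'})\,V(x,r),\qquad s>0.\tag{4}
$$
In particular, $\mu$ is doubling.

The second fact is a weak form of the classical asymptotics of $I_a$.

**Lemma 1.** *For $a>-1$ and $z\in\mathbb C$,*
$$
|E_a(z)|\lesssim(1+|z|)^{-a-1/2}e^{|\operatorname{Re}z|}.
$$

*Proof.* Since $E_a$ is even and entire, we may assume $z=se^{i\theta}$ with $s\ge1$ and $|\theta|\le\pi/2$. By Bessel's equation, $v(z)=z^{a+1/2}E_a(z)$ satisfies $v''=(1+bz^{-2})v$, where $b=a^2-1/4$. Thus $W(s)=|v(se^{i\theta})|^2+|v'(se^{i\theta})|^2$ satisfies
$$
W'=4\cos\theta\,\operatorname{Re}(v\overline{v'})+2\operatorname{Re}(e^{i\theta}bz^{-2}v\overline{v'})\le(2\cos\theta+|b|s^{-2})\,W.
$$
Therefore $W(s)\le W(1)e^{2s\cos\theta+|b|}$, and $W(1)$ is bounded uniformly in $\theta$. ∎

### 2.2. The heat kernel on a polydisc

From now on,
$$
r=\sqrt{\tanh t},\qquad\text{so that}\qquad r\le1\quad\text{and}\quad 1\le t/r^2\le1+t.
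$$
The function $\sinh2\tau$ has no zeros in the half-plane $\operatorname{Re}\tau>0$. Hence (1) extends to a holomorphic function $G_\tau(z,w)$ on $\{\operatorname{Re}\tau>0\}\times\mathbb C^d\times\mathbb C^d$.

**Lemma 2.** *Let $d=1$ and $t,x,y>0$, and put $q=|x-y|/r+r(x+y)$. If $|\tau-t|\le r^2/2$, $|z-x|\le r$ and $|w-y|\le r$, then*
$$
|G_\tau(z,w)|\lesssim\frac{e^{-\lambda_0t}}{V(x,r)}\,e^{-cq^2}.
$$

*Proof.* On the disc $|\tau-t|\le r^2/2$ we have $\operatorname{Re}\tau\ge t/2$. The logarithmic derivatives of $\sinh2\tau$ and $\tanh\tau$ are $2\coth2\tau$ and $2/\sinh2\tau$. Both have modulus at most $2\coth(2\operatorname{Re}\tau)\le2/r^2$ on this disc. Integrating from $t$ to $\tau$ gives
$$
|\sinh2\tau|\simeq\sinh2t\simeq r^2e^{2t},\qquad \tanh\tau=e^\xi r^2\quad\text{with }|\xi|\le1.
$$

Now insert Lemma 1 into (1), writing $e^{|\operatorname{Re}\zeta|}=\max_\pm|e^{\pm\zeta}|$. The identities
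$$
2\coth2\tau=\coth\tau+\tanh\tau,\qquad 2/\sinh2\tau=\coth\tau-\tanh\tau
$$
give
$$
|G_\tau(z,w)|\lesssim e^{-\lambda_0t}\,r^{-2\alpha-2}\,(1+u)^{-2\alpha-1}\,\max_\pm e^{-\operatorname{Re}A_\pm/4},\tag{5}
$$
where
$$
u=\Big(\frac{2|zw|}{\sinh2t}\Big)^{1/2}=\frac{\sqrt{|zw|}}r\sqrt{1-r^4},\qquad
A_\pm=e^{-\xi}\Big(\frac{z\mp w}r\Big)^2+e^{\xi}\big(r(z\pm w)\big)^2.
$$

*The exponential factor.* Since $|\xi|\le1$, we have $\operatorname{Re}e^{\pm\xi}\ge e^{-1}\cos1>0$. Hence $\operatorname{Re}\big(e^{\pm\xi}(s+\eta)^2\big)\ge cs^2-C$ for all real $s$ and all complex $\eta$ with $|\eta|\le2$. Applying this to both terms of $A_\pm$ gives
$$
\operatorname{Re}A_\pm\ge c\Big[\frac{(x\mp y)^2}{r^2}+r^2(x\pm y)^2\Big]-C\ge\frac c2\,q^2-C.
$$
The last step holds because $r\le1$ and $xy>0$, so the bracket is smaller for the upper signs.

*The power factor.* The number $p=\sqrt{|zw|}$ lies between $|z|$ and $|w|$. So $|p-x|\le|x-y|+r$ and $p\le x+y+r$. Since $1-r^2\le\sqrt{1-r^4}\le1$,
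$$
\Big|u-\frac xr\Big|\le rp+\frac{|p-x|}r\le q+2.
$$
Thus the ratio of $1+u$ to $1+x/r$ lies between $(q+3)^{-1}$ and $q+3$. Whatever the sign of $2\alpha+1$, it follows that
$$
r^{-2\alpha-2}(1+u)^{-2\alpha-1}\le\frac{(q+3)^{|2\alpha+1|}}{V(x,r)}.
$$

Insert both bounds into (5), and absorb the power of $q+3$ into the Gaussian. ∎

**Proposition 3.** *Let $d\ge1$, $m,j\in\mathbb N$ and $n\in\mathbb N^d$. For $t>0$ and $x,y\in X$,*
$$
\big|\nabla_{x,y}^{\,j}\,\partial_t^m\delta_x^nG_t(x,y)\big|\lesssim\frac{e^{-\lambda_0t}}{r^{2m+|n|+j}\,V(x,r)}\,e^{-c|x-y|^2/r^2}.
$$

*Proof.* Put $q_i=|x_i-y_i|/r+r(x_i+y_i)$. The kernel (1) is a product of one-dimensional kernels. So Lemma 2 bounds it on the polydisc $|\tau-t|\le r^2/2$, $|z_i-x_i|\le r$, $|w_i-y_i|\le r$. Cauchy's inequalities give
$$
\big|\partial_t^m\partial_x^\beta\partial_y^{\beta'}G_t(x,y)\big|\lesssim r^{-2m-|\beta|-|\beta'|}\,\frac{e^{-\lambda_0t}}{V(x,r)}\,e^{-c\sum_iq_i^2}.
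$$
Each component of $\nabla^j_{x,y}\delta_x^n$ is a linear combination of operators $x^\gamma\partial_x^\beta\partial_y^{\beta'}$ with $|\gamma|+|\beta|+|\beta'|\le|n|+j$. Use $x_i\le q_i/r$, and absorb the powers of $q_i$ into the Gaussian. The claim follows because $r\le1$ and $q_i\ge|x_i-y_i|/r$. ∎

## 3. The standard estimates

We treat the five cases together. Put
$$
H_t(x,y)=\partial_t^m\delta_x^nG_t(x,y),\qquad h=m+|n|/2.
$$
To each case we attach a kernel $K$ and a space $Y$ of functions of $t$.

In case 1 take $m=0$, $n=0$ and $Y=L^\infty(dt)$. In case 2 take the given $m,n$ and $Y=L^2(t^{2h-1}dt)$. In both cases let $K(x,y)=\{H_t(x,y)\}_{t>0}$.

In cases 3–5 let $K(x,y)=\int H_t(x,y)\,d\sigma(t)$ and $Y=L^1(|\sigma|)$, with the following data.

| Case | $(m,n)$ | $d\sigma(t)$ |
|---|---|---|
| 3 | $(0,n)$ | $t^{h-1}\,dt/\Gamma(h)$ |
| 4 | $(1,0)$ | $-\psi(t)\,dt$ |
| 5 | $(0,0)$ | $d\nu(t)$ |

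Let $\rho=|x-y|>0$ and $s=\rho/r$. For $j=0,1$ we have $s^j\max(s^\kappa,s^{\kappa'})e^{-cs^2}\lesssim\min(s,1/s)^\kappa$. So Proposition 3 and (4) give
$$
|\nabla_{x,y}^{\,j}H_t(x,y)|\lesssim\frac{\omega_\rho(t)}{\rho^j\,V(x,\rho)},\qquad\text{where}\quad
\omega_\rho(t)=e^{-\lambda_0t}\,r^{-2h}\min\Big(\frac\rho r,\frac r\rho\Big)^\kappa.\tag{6}
$$

We claim that
$$
\sup_{\rho>0}\|\omega_\rho\|_Y<\infty.\tag{7}
$$
In cases 1 and 5 we have $h=0$, so $\omega_\rho(t)\le e^{-\lambda_0t}$ and (7) is clear. In the other cases $\|\omega_\rho\|_Y\lesssim\|t^h\omega_\rho\|_{L^p(dt/t)}$ with $p=1$ or $p=2$. Since $1\le t/r^2\le1+t$,
$$
t^h\omega_\rho(t)\le e^{-\lambda_0t}(1+t)^{h+\kappa/2}\min\Big(\frac{\rho^2}t,\frac t{\rho^2}\Big)^{\kappa/2}\lesssim\min\Big(\frac{\rho^2}t,\frac t{\rho^2}\Big)^{\kappa/2}.
$$
The $L^p(dt/t)$ norm of the last function is finite and independent of $\rho$. This proves (7).

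Taking $Y$-norms in (6) with $j=0$, and using (3), gives the first estimate in (C). In case 1, (6) also shows that $K(x,y)\in C_0$, because $\omega_\rho(t)\to0$ as $t\to0$ and as $t\to\infty$.

Next let $|x-x'|<\rho/2$, let $\tilde x$ lie on the segment $[x,x']$, and put $\tilde\rho=|\tilde x-y|$. Then $\tilde\rho\simeq\rho$ and $\tilde x_i+\tilde\rho\simeq x_i+\rho$. Hence $\omega_{\tilde\rho}\simeq\omega_\rho$ and $V(\tilde x,\tilde\rho)\simeq V(x,\rho)$. Integrating (6) with $j=1$ along the segment gives
$$
|H_t(x,y)-H_t(x',y)|\lesssim\frac{|x-x'|}{\rho\,V(x,\rho)}\,\omega_\rho(t).
$$
Taking $Y$-norms gives the second estimate in (C). The third follows in the same way, since $|x-\tilde y|\simeq\rho$ for $\tilde y\in[y,y']$. Thus (C) holds in all five cases.

## 4. An $L^2$ inequality

**Lemma 4.** *For $n\in\mathbb N^d$ and every finite sum $f=\sum_k\hat f_k\ell_k$,*
$$
\|\delta^nf\|_{L^2}^2\lesssim\sum_k\lambda_k^{|n|}|\hat f_k|^2.
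$$
*Consequently $\sum_kb_k\delta^n\ell_k$ converges in $L^2$, with the corresponding bound, whenever $\sum_k\lambda_k^{|n|}|b_k|^2<\infty$.*

*Proof.* First let $d=1$. For a polynomial $Q$ and $b>-1$, put
$$
[Q]_b^2=\frac12\int_0^\infty|Q(u)|^2u^be^{-u}\,du.
$$
The derivative of $|Q|^2u^{b+1}e^{-u}$ has integral zero over $(0,\infty)$. By the Cauchy–Schwarz inequality,
$$
(b+1)[Q]_b^2\le[Q]_{b+1}^2+2[Q]_b[Q']_{b+2}.
$$
This gives the Hardy inequality
$$
[Q]_b\le C_b\big([Q]_{b+1}+[Q']_{b+2}\big).\tag{8}
$$

Write $f(x)=e^{-x^2/2}P(x^2)$ with $P$ a polynomial, and put $N(j,i)=[P^{(j)}]_{\alpha+j-i}$ for integers $0\le i\le j$. We claim that
$$
N(j,i)^2\lesssim\sum_k\lambda_k^{\,i+j}|\hat f_k|^2.\tag{9}
$$
For $i=0$, the identities (2) give $N(j,0)^2=\sum_{k\ge j}\frac{k!}{(k-j)!}|\hat f_k|^2$, which implies (9). For $i\ge1$, (8) gives
$$
N(j,i)\lesssim N(j,i-1)+N(j+1,i-1).
$$
Since $\lambda_k\ge\lambda_0>0$, (9) follows by induction on $i$.

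Now $\delta^nf=e^{-x^2/2}\,\partial_x^n\big(P(x^2)\big)$. By induction on $n$, this is a linear combination, with coefficients independent of $P$, of the functions
$$
e^{-x^2/2}\,x^{j-i}P^{(j)}(x^2),\qquad 0\le i\le j,\quad i+j=n.
$$
Their $L^2$ norms are exactly $N(j,i)$. So (9) proves the lemma for $d=1$.

For general $d$, we have just shown that the one-dimensional operators
$$
\ell_{k_i}\mapsto(4k_i+2\alpha_i+2)^{-n_i/2}\,\delta^{n_i}\ell_{k_i}
$$
are bounded. By Fubini's theorem, so is their tensor product. It remains to note that $\prod_i(4k_i+2\alpha_i+2)^{n_i}\le\lambda_k^{|n|}$. ∎

## 5. Proof of (A) and (B)

By Proposition 3, every derivative of $G_t(x,y)$ is $O(e^{-c|y|^2})$, locally uniformly in $(t,x)$. Hence for $f\in L^2$ the function $T_tf(x)$ is smooth in $(t,x)$, and
$$
\partial_t^m\delta^nT_tf(x)=\int H_t(x,y)f(y)\,d\mu(y)=\sum_k(-\lambda_k)^me^{-t\lambda_k}\hat f_k\,\delta^n\ell_k(x).\tag{10}
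$$
The second equality is clear for finite sums $f$. For general $f$ it follows from the Cauchy–Schwarz inequality, which also shows that the series converges locally uniformly in $(t,x)$. By Lemma 4, it converges in $L^2$ for each $t$ as well.

**Condition (A) in case 1.** Let $\mathcal M$ be the Hardy–Littlewood maximal operator of $(X,\mu)$. By Proposition 3 and (3)–(4),
$$
|T_tf(x)|\lesssim\sum_{j\ge0}\frac{e^{-c4^j}}{V(x,r)}\int_{B(x,2^jr)}|f|\,d\mu\lesssim\mathcal Mf(x).
$$
So $\big\|\sup_t|T_tf|\big\|_{L^2}\lesssim\|f\|_{L^2}$.

If $f$ is a finite sum of the $\ell_k$, then $x\mapsto\{T_tf(x)\}_t$ is a continuous $C_0$-valued function. For general $f$, choose finite sums $f_j\to f$ in $L^2$. Along a subsequence, $\sup_t|T_t(f-f_j)|\to0$ almost everywhere. Hence $x\mapsto\{T_tf(x)\}_t$ is almost everywhere $C_0$-valued, and is strongly measurable.

**Condition (A) in case 2.** Here $h>0$. By (10) and Lemma 4,
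$$
\int_0^\infty\|\partial_t^m\delta^nT_tf\|_{L^2}^2\,t^{2h-1}\,dt\lesssim\sum_k|\hat f_k|^2\int_0^\infty(t\lambda_k)^{2h}e^{-2t\lambda_k}\,\frac{dt}t=C\|f\|_{L^2}^2.
$$
This is (A), because $L^2_{\mathbb B}(X,\mu)=L^2(d\mu\otimes t^{2h-1}dt)$.

**Condition (B) in cases 1 and 2.** Let $f$ be bounded with compact support, and let $x\notin\operatorname{supp}f$. By (C), the map $y\mapsto K(x,y)$ is bounded and continuous on $\operatorname{supp}f$. So the Bochner integral $\int K(x,y)f(y)\,d\mu(y)$ exists.

For a compact interval $J\subset(0,\infty)$, the functional $\varphi\mapsto\int_J\varphi\,dt$ is bounded on $\mathbb B$. By (10) and Fubini's theorem, it takes the same value on this Bochner integral as on $\{\partial_t^m\delta^nT_tf(x)\}_t$. These functionals separate the points of $\mathbb B$, so (B) follows.

**Conditions (A) and (B) in cases 3–5.** With $m$, $n$ and $\sigma$ as in the table, the operator is
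$$
Sf=\sum_k\Big(\int(-\lambda_k)^me^{-t\lambda_k}\,d\sigma(t)\Big)\hat f_k\,\delta^n\ell_k.
$$
In each of the three cases,
$$
\int\lambda_k^me^{-t\lambda_k}\,d|\sigma|(t)\lesssim\lambda_k^{-|n|/2}.
$$
So Lemma 4 gives (A).

Define $S_N$ in the same way, with $\sigma$ restricted to $[1/N,N]$. By Lemma 4 and dominated convergence, $S_Nf\to Sf$ in $L^2$. The measure $|\sigma|$ is finite on $[1/N,N]$, so we may integrate (10) term by term to get
$$
S_Nf(x)=\int_{[1/N,N]}\int H_t(x,y)f(y)\,d\mu(y)\,d\sigma(t)\qquad\text{for a.e. }x.
$$
Let $f$ be bounded with compact support, and let $x\notin\operatorname{supp}f$. By (6) and (7), the double integral converges absolutely over all of $(0,\infty)\times X$. Hence the right side tends to $\int K(x,y)f(y)\,d\mu(y)$ as $N\to\infty$. This proves (B) and completes the proof of the theorem. ∎
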